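\documentclass[12pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\ccA}{\mathscr A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vg}{\mathtt g}
\newcommand{\freeg}{\mathbb F_{\vg}}
\newcommand{\sa}{\mathrm{sa}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of operator-valued factorization]{A short proof that positive operator-valued noncommutative polynomials are squares}
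\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jindal, Klep and McCullough proved that a noncommutative polynomial of degree at most $2d$ with operator coefficients, positive on all tuples of self-adjoint matrices, is a sum of squares of polynomials of degree at most $d$. One square suffices when the coefficients act on an infinite-dimensional space. We give a short, self-contained proof of this theorem and of its free group analog, with the same bounds.

The polynomial defines a positive functional on the Hankel matrices of finite rank. Every positive extension of this functional to all finite-rank operators is automatically given by a bounded operator, and that operator is a Gram matrix for the polynomial. The proof needs no closedness of the cone of squares, no compactness argument and no completely positive maps. Beyond basic Hilbert space theory, it uses only the algebraic Hahn--Banach theorem, once.
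\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonnegative polynomial in commuting variables need not be a sum of squares of polynomials. For free variables, with positivity tested on matrices of all sizes, this obstruction disappears, as Helton \cite{Hel02} and McCullough \cite{McC01} discovered; see also \cite{MP05,HKM12}. Jindal, Klep and McCullough \cite{JKM25} proved the result for coefficients in $\cB(\cH)$, with $\cH$ an arbitrary Hilbert space, both for self-adjoint and for unitary variables. For earlier operator-valued results on free groups see \cite{McC01,BT07} and \cite[Theorem~26]{Oz13}.

Two methods are in use for operator coefficients. The first, followed in \cite{JKM25} and in its convex and rational sequels \cite{JKM26,JKV26}, rests on showing that a cone of squares is closed in a weak topology. The second goes back to \cite{McC01} and has recently been applied to free products, free groups included, in \cite{JKLM26}. It turns the polynomial into a completely positive map and invokes Arveson's extension theorem. This note shows that both the closedness theorem and Arveson's theorem can be dispensed with.

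\subsection{Notation}\label{ssec:notation}
We keep the notation of \cite{JKM25}. Let $\la x\ra$ be the monoid of words in $x_1,\dots,x_\vg$, with empty word $\varnothing$. The words of length $|w|\le d$ form a set $\la x\ra_d$ with $N(d)$ elements, and $w^*$ is $w$ read backwards. Given a nonzero complex Hilbert space $\cH$, not necessarily separable, $\cA_d$ consists of the polynomials $p=\sum_{|w|\le d}P_w\,w$ with $P_w\in\cB(\cH)$. Coefficients commute with words, and
\[
 p^*\ =\ \sum P_w^*\,w^*,\qquad p(Y)\ =\ \sum P_w\otimes Y^w,
\]
where $Y^w$ results from substituting the operators $Y=(Y_1,\dots,Y_\vg)$ into $w$. For self-adjoint tuples $(Y^w)^*=Y^{w^*}$, so evaluation is a $*$-homomorphism.

Inner products are linear in the first variable, and $hk^*$ is the operator $\la\,\cdot\,,k\ra h$. Thus $\Tr(Fhk^*)=\la Fh,k\ra$. We write $T\succeq0$ if $T$ is positive semidefinite (psd).

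\subsubsection{Trigonometric polynomials}
Replacing $\la x\ra$ by the free group $\freeg$ on $x_1,\dots,x_\vg$, with $w^*=w^{-1}$ and $|w|$ the reduced length, defines $(\freeg)_d$, its cardinality $N_{\rm red}(d)$, and the space $\ccA_d$ of trigonometric polynomials. These are evaluated at tuples of unitaries.

\subsection{Main results}\label{ssec:main}
The two theorems we prove are \cite[Theorems~1.1 and~1.3]{JKM25}.

\begin{thm}\label{thm:sos}
Let $f\in\cA_{2d}$. The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $f(Y)\succeq0$ for all $\vg$-tuples $Y$ of bounded self-adjoint operators on any Hilbert space.
\item $f(Y)\succeq0$ for all $\vg$-tuples $Y$ of self-adjoint matrices of any size $n$.
\item $f=\sum_{i=1}^{N(d)}r_i^*r_i$ for some $r_1,\dots,r_{N(d)}\in\cA_d$.
\end{enumerate}
When $\dim\cH=\infty$, a fourth equivalent condition is
\begin{enumerate}
\item[\rm(iv)] $f=r^*r$ for some $r\in\cA_d$.
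\end{enumerate}
\end{thm}

\begin{remark}\label{rem:easy}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate, here and in the next theorem. The task is to derive (iii) and (iv) from (ii). If $\cH$ is finite-dimensional, one may take $\cL=\cH$ in the proof, and then (ii) is used only for $n=N(d)\dim\cH$.
\end{remark}

\begin{thm}\label{thm:usos}
Let $f\in\ccA_{2d}$. The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $f(U)\succeq0$ for all $\vg$-tuples $U$ of unitary operators on any Hilbert space.
\item $f(U)\succeq0$ for all $\vg$-tuples $U$ of unitary matrices of any size $n$.
\item $f=\sum_{i=1}^{N_{\rm red}(d)}r_i^*r_i$ for some $r_1,\dots,r_{N_{\rm red}(d)}\in\ccA_d$.
\end{enumerate}
When $\dim\cH=\infty$, a fourth equivalent condition is
\begin{enumerate}
\item[\rm(iv)] $f=r^*r$ for some $r\in\ccA_d$.
\end{enumerate}
\end{thm}

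\begin{remark}[What is new and what is borrowed]\label{rem:new}
\mbox{}
\begin{enumerate}[\rm(a)]\itemsep=4pt
\item The closest earlier argument is McCullough's \cite{McC01}, in the form also found in \cite{JKLM26}. From it we take the plan of pairing $f$ with structured matrices and extending the pairing positively. That argument leaves the infinite-dimensional difficulty to Arveson's theorem. The usual proof of the latter converts a completely positive map into a functional, extends the functional, converts back, and finally passes from matrices to $\cB(\cH)$ by a weak-$*$ compactness argument \cite[Chapters~6 and~7]{Pau02}.

The new point here is to work with one scalar functional on operators of \emph{finite rank}. Each such operator lives on a finite-dimensional space, where hypothesis (ii) applies, yet a single extension covers all of $\cH$. Its boundedness is the one-line estimate \eqref{eq:bound}. Of the steps just listed only the scalar extension remains. It is M.~Riesz's argument from the moment problem \cite{Rie23}, and we include it in full. Positive extensions from Hankel matrices in one variable are also used in \cite{QS26,Out26}.

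\item Compared with \cite{JKM25}, we do without the Fock space, the extraction of coefficients, the theorems of Banach--Alaoglu and Krein--Smulian, and the passage from the ultraweak to the weak operator topology. No topology is put on $\cA_{2d}$.

\item The statements of the lemmas below are known; we supply short proofs. Lemmas~\ref{lem:real} and~\ref{lem:ureal} are truncated Gelfand--Naimark--Segal constructions, cf.\ \cite{MP05,HKM12,JKM25}. We write the first as a closed formula, in the manner of Ho and Kalman \cite{HK66}, so that no quotient is formed. Perturbing by a positive definite Hankel matrix is standard \cite{HKM12}. Our explicit choice of one imitates the moments of the lognormal distribution.
\end{enumerate}
\end{remark}

\subsection{Reader's guide}
Section~\ref{sec:hankel} contains two lemmas of finite-dimensional linear algebra. Theorem~\ref{thm:sos} is deduced from them in Section~\ref{sec:proof}. Section~\ref{sec:uproof} gives their free group versions, and with them Theorem~\ref{thm:usos}. Section~\ref{sec:concl}, which is not needed for the proofs, shows that $\cB(\cH)$ cannot be replaced by an arbitrary von Neumann algebra.

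\section{Hankel Matrices}\label{sec:hankel}

In this section we exhibit one positive definite Hankel matrix, and show that every such matrix consists of moments of a self-adjoint tuple.

Put $N=N(d)$. Throughout, $u,v$ range over words of length at most $d$, and $w$ over words of length at most $2d$, unless stated otherwise. For a Hilbert space $\cL$, index the summands of $\cL^N$ by the words $v$, and let $J_v:\cL\to\cL^N$ be the inclusions. An operator $S\in\cB(\cL^N)$ is \emph{Hankel} if its $(u,v)$ entry depends only on $u^*v$. We then write
\[
 J_u^*SJ_v\ =\ S_{u^*v}.
\]
Every $w$ has the form $u^*v$, so all $S_w$ are defined. The adjoint of $S$ is Hankel too, with $(S^*)_w=(S_{w^*})^*$.

\begin{lemma}\label{lem:E}
There is a scalar Hankel matrix $E\in M_N(\C)$ with $E\succeq I$.
\end{lemma}

\begin{proof}
Let $E_w=N^{1+|w|^2}$ if $w=w^*$, and $E_w=0$ otherwise. Let $D$ be diagonal with entries $N^{2|v|^2}$. The $(u,v)$ entry of the real symmetric matrix $D^{-1}ED^{-1}$ is $N^{1-(|u|-|v|)^2}$ if $u^*v=v^*u$, and $0$ otherwise. When $|u|=|v|$, the equation $u^*v=v^*u$ holds only for $u=v$. So the diagonal entries equal $N$ and all other entries lie in $[0,1]$. By diagonal dominance $D^{-1}ED^{-1}\succeq I$, whence $E\succeq D^2\succeq I$.
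\end{proof}

\begin{lemma}\label{lem:real}
If $\dim\cL<\infty$ and $S\in\cB(\cL^N)$ is Hankel and positive definite, then there are a self-adjoint tuple $Y$ on $\cL^N$ and a linear map $C:\cL\to\cL^N$ with $S_w=C^*Y^wC$ for all $|w|\le2d$.
\end{lemma}

\begin{proof}
Set $S_w=0$ for $|w|=2d+1$. Since $(S_w)^*=S_{w^*}$, the shifted matrices $S^{(j)}=[S_{u^*x_jv}]_{u,v}$ are self-adjoint. Define
\[
 Y_j\ =\ S^{-1/2}S^{(j)}S^{-1/2},\qquad C_v\ =\ S^{1/2}J_v,\qquad C\ =\ C_\varnothing.
\]
For $|v|<d$, column $v$ of $S^{(j)}$ is column $x_jv$ of $S$. That is, $S^{(j)}J_v=SJ_{x_jv}$, or equivalently $Y_jC_v=C_{x_jv}$. By induction $C_v=Y^vC$ for $|v|\le d$, and so $S_{u^*v}=C_u^*C_v=C^*Y^{u^*v}C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sos}}\label{sec:proof}

Assume that $f=\sum_wF_w\,w$ satisfies (ii). Let $\cF$ be the space of finite-rank operators on $\cH^N$ and $\cS\subseteq\cF$ the subspace of Hankel ones. Define a linear functional
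\[
 \varphi:\cS\to\C,\qquad \varphi(S)\ =\ \sum_w\Tr(F_wS_{w^*}).
\]
We use two observations. First, if $A\in\cB(\cH)$ is psd of finite rank, then by Lemma~\ref{lem:E},
\begin{equation}\label{eq:dom}
 0\ \preceq\ I\otimes A\ \preceq\ E\otimes A\ =\ [E_{u^*v}A]_{u,v}\ \in\ \cS.
\end{equation}
Second, every $T\in\cF$ satisfies
\begin{equation}\label{eq:supp}
 T\ =\ (I\otimes P)\,T\,(I\otimes P),
\end{equation}
where $P$ is the orthogonal projection onto any nonzero finite-dimensional subspace $\cL\subseteq\cH$ containing the ranges of the entries of $T$ and $T^*$.

\subsection{The functional is positive}\label{ssec:pos}
We claim that $\varphi(S)\ge0$ for every psd $S\in\cS$. Choose $\cL$ and $P$ for $S$ as in \eqref{eq:supp}. By linearity it suffices to treat $S+\varepsilon E\otimes P$ for each $\varepsilon>0$, so we may assume that $S$ is positive definite on $\cL^N$. Apply Lemma~\ref{lem:real}, identify $\cL^N$ unitarily with $\C^n$, and extend $C$ by zero on $\cL^\perp$. Let $e_1,\dots,e_n$ be the standard basis of $\C^n$, let $h_a=C^*e_a$, and let $X$ be the entrywise complex conjugate of $Y$. Then $X$ is again a self-adjoint tuple, and
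\[
 S_{w^*}\ =\ C^*(Y^w)^*C\ =\ \sum_{a,b=1}^n\la X^we_b,e_a\ra\,h_bh_a^*.
\]
With $\gamma=\sum_ah_a\otimes e_a$, hypothesis (ii) gives
\[
 \varphi(S)\ =\ \sum_w\sum_{a,b=1}^n\la F_wh_b,h_a\ra\,\la X^we_b,e_a\ra\ =\ \la f(X)\gamma,\gamma\ra\ \ge\ 0.
\]

\subsection{A positive extension}\label{ssec:ext}
Let $\cS_\sa\subseteq\cF_\sa$ denote the real spaces of self-adjoint elements. By \eqref{eq:dom} and \eqref{eq:supp}, each $T\in\cF_\sa$ satisfies $-M\preceq T\preceq M$ for the psd element $M=\|T\|\,E\otimes P$ of $\cS$. For $T\in\cS_\sa$ this shows that $\varphi(T)=\varphi(T+M)-\varphi(M)$ is real. For $T\in\cF_\sa$ it shows that
\[
 q(T)\ =\ \inf\{\varphi(S)\,:\,S\in\cS_\sa,\ S\succeq T\}
\]
lies between $-\varphi(M)$ and $\varphi(M)$. The function $q$ is sublinear, and it agrees with $\varphi$ on $\cS_\sa$ because $\varphi$ is positive. By the Hahn--Banach theorem, $\varphi|_{\cS_\sa}$ extends to a real linear functional $\psi\le q$ on $\cF_\sa$. If $T\succeq0$, then $\psi(-T)\le q(-T)\le\varphi(0)=0$, so $\psi$ is positive. Extend $\psi$ complex linearly to $\cF$. As $\cS$ is closed under adjoints, $\psi=\varphi$ on $\cS$.

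\subsection{The extension is a Gram matrix}\label{ssec:gram}
The sesquilinear form $\beta(\xi,\eta)=\psi(\xi\eta^*)$ on $\cH^N$ is psd. For $h\in\cH$ we have $(J_vh)(J_vh)^*\preceq I\otimes hh^*\preceq E\otimes hh^*$, and therefore
\begin{equation}\label{eq:bound}
 \beta(J_vh,J_vh)\ \le\ \varphi(E\otimes hh^*)\ =\ \sum_wE_{w^*}\la F_wh,h\ra\ \le\ c\,\|h\|^2,
\end{equation}
with $c=\sum_w|E_{w^*}|\,\|F_w\|$. By Cauchy--Schwarz, $|\beta(J_vh,J_uk)|\le c\|h\|\|k\|$. Hence $\beta$ is bounded, and $\beta(\xi,\eta)=\la G\xi,\eta\ra$ for a psd operator $G\in\cB(\cH^N)$.

Fix $w$ and $h,k\in\cH$, and consider $S=\sum_{u^*v=w}(J_vh)(J_uk)^*$. Its $(v,u)$ entry is $hk^*$ if $v^*u=w^*$, and $0$ otherwise. Thus $S\in\cS$, and
\[
 \la F_wh,k\ra\ =\ \varphi(S)\ =\ \psi(S)\ =\ \sum_{u^*v=w}\la GJ_vh,J_uk\ra.
\]
So $F_w=\sum_{u^*v=w}J_u^*GJ_v$ for every $w$. This says that
\[
 f\ =\ R^*R,\qquad\text{where}\quad R\ =\ \sum_v(G^{1/2}J_v)\,v
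\]
has coefficients in $\cB(\cH,\cH^N)$. The $N$ polynomials $r_u=J_u^*R\in\cA_d$ satisfy $\sum_ur_u^*r_u=f$, which is (iii). If $\cH$ is infinite-dimensional, there is a unitary $W:\cH^N\to\cH$, and $r=WR$ gives (iv). \qed

\section{Proof of Theorem~\ref{thm:usos}}\label{sec:uproof}

Now let words range over $\freeg$, with $N=N_{\rm red}(d)$. We keep the definition and the name of Hankel matrices, although entries depending on $u^*v=u^{-1}v$ are usually called Toeplitz. Lemma~\ref{lem:E} holds with $E=I$. Lemma~\ref{lem:real} takes the following form.

\begin{lemma}\label{lem:ureal}
If $\dim\cL<\infty$ and $S=[S_{u^{-1}v}]_{u,v}\in\cB(\cL^N)$ is psd, then there are a unitary tuple $Y$ on $\cL^N$ and a linear map $C:\cL\to\cL^N$ with $S_w=C^*Y^wC$ for all $|w|\le2d$.
\end{lemma}

\begin{proof}
Again let $C_v=S^{1/2}J_v$ and $C=C_\varnothing$. Let $D_j$ be the set of $v\in(\freeg)_d$ with $x_jv\in(\freeg)_d$. For $u,v\in D_j$ we have $C_{x_ju}^*C_{x_jv}=S_{u^{-1}v}=C_u^*C_v$. Hence
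\[
 \sum_{v\in D_j}C_vh_v\ \longmapsto\ \sum_{v\in D_j}C_{x_jv}h_v\qquad(h_v\in\cL)
\]
is a well-defined isometry between subspaces of the finite-dimensional space $\cL^N$. Extend it to a unitary $Y_j$. If $v=x_jv'$ in reduced form, then $v'\in D_j$ and $C_v=Y_jC_{v'}$. If $v=x_j^{-1}v'$ in reduced form, then $v\in D_j$ and $C_v=Y_j^{-1}C_{v'}$. By induction $C_v=Y^vC$ for $|v|\le d$, and so $S_{u^{-1}v}=C_u^*C_v=C^*Y^{u^{-1}v}C$.
\end{proof}

In Section~\ref{sec:proof}, tuples occur only in Subsection~\ref{ssec:pos}. There, use Lemma~\ref{lem:ureal} in place of Lemma~\ref{lem:real}, and note that the entrywise conjugate of a unitary matrix is unitary. With no other change, that section proves Theorem~\ref{thm:usos}. \qed

\section{Concluding remark}\label{sec:concl}

One might hope to replace the extension in Subsection~\ref{ssec:ext} by a formula built from the $F_w$ using square roots, Schur complements and limits. Such a formula would keep the coefficients of the factors inside the von Neumann algebra generated by the $F_w$, and the example below rules this out. It also shows that the extension to arbitrary von Neumann algebras, asserted without proof in \cite[Section~8]{JKM25}, needs an additional hypothesis, and that the question raised there for $C^*$-algebras has a negative answer.

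The obstruction is the familiar one of non-injectivity \cite{Haa85}, and the splitting of the generators is a standard device \cite{HP93}. A related obstruction for tensor products with group algebras is given in \cite{JKLM26}.

\begin{prop}
For $\vg=5$ there are a von Neumann algebra $\cM\subseteq\cB(\cH)$ and a polynomial $f\in\cA_2$ with coefficients in $\cM$ that satisfies condition {\rm(i)} of Theorem~\ref{thm:sos}, but is not a sum of squares of polynomials with coefficients in $\cM$. The same is true for $\ccA_2$ and Theorem~\ref{thm:usos}.
\end{prop}

\begin{proof}
Let $\Gamma$ be the free product of five groups of order two, with generators $s_j$ and identity $e$. Let $\lambda_j$ and $\rho_j$ be the self-adjoint unitaries on $\cH=\ell^2(\Gamma)$ given by left and right multiplication by $s_j$, and let $\cM$ be generated by the $\lambda_j$. Let $P_j$ project onto the span of the reduced words beginning with $s_j$, and put $T_j=\lambda_jP_j$. Then $T_j^*T_j=P_j$ and $\sum_jP_j\preceq I$. Also $T_j+T_j^*=\lambda_j$, because $\lambda_jP_j\lambda_j=I-P_j$. Therefore
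\[
 f\ :=\ I-\sum_j\lambda_jx_j+\sum_jx_j^2\ =\ \Big(I-\sum_jP_j\Big)+\sum_j(x_j-T_j)^*(x_j-T_j)
\]
satisfies (i).

The $\rho_j$ commute with $\cM$, so $\pi(\sum A_ww)=\sum A_w(\rho/2)^w$ defines a $*$-homomorphism from the polynomials with coefficients in $\cM$ to $\cB(\cH)$. It maps sums of squares to psd operators. But $\lambda_j\rho_j\delta_e=\delta_e$, and so
\[
 \la\pi(f)\delta_e,\delta_e\ra\ =\ 1-\tfrac52+\tfrac54\ <\ 0.
\]
For the unitary statement, replace each $x_j$ in $f$ by $(x_j+x_j^{-1})/4$ and use the $*$-homomorphism that fixes $\cM$ and sends $x_j$ to $\rho_j$.
\end{proof}

\end{document}
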